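\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\newtheoremstyle{numfirst}{6pt}{3pt}{\itshape}{0pt}{}{. }{0em}
{\thmnumber{#2. }\textbf{\thmname{#1}}}
\theoremstyle{numfirst}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem*{ex*}{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\red}{\mathrm{red}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\ps}{[\![t]\!]}
\newcommand{\ls}{(\!(t)\!)}

\title{A short proof that $\mathrm{Gr}_{G,\mathrm{Ran}(X)}$ is reduced}
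\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tao proved that, in characteristic zero, the Beilinson--Drinfeld Grassmannian $\Gr_{G,\Ran(X)}$ of a split reductive group is the presheaf colimit of the reductions of the ind-schemes $\Gr_{G,X^I}$. We give a short proof which works for every connected reductive group over every field. It treats all groups at once and uses no earlier reducedness or flatness result about affine Grassmannians. The reduced rings that it needs are obtained by adjoining the roots of a product of generic polynomials.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Ran Grassmannian} \label{intro1}

Fix a field $k$, a smooth algebraic curve $X$ over $k$, and a connected reductive $k$-group $G$. By a presheaf we mean a functor from $k$-algebras to sets, and colimits of presheaves are computed objectwise.

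For a nonempty finite set $I$ and a $k$-algebra $R$, the set $\Gr_{G,X^I}(R)$ consists of the isomorphism classes of triples $(x,\cE,\beta)$. Here $x=(x_i)_{i\in I}$ is a point of $X^I(R)$, $\cE$ is a $G$-torsor on $X_R$, and $\beta$ trivializes $\cE$ away from the graphs of the $x_i$. A surjection $\phi:J\twoheadrightarrow I$ gives a map $\Delta_\phi:\Gr_{G,X^I}\to\Gr_{G,X^J}$ which replaces $x$ by $(x_{\phi(j)})_{j\in J}$ and keeps $(\cE,\beta)$. Writing $\cS$ for the category of nonempty finite sets and surjections, one puts
\[
\Gr_{G,\Ran(X)} := \colim_{I\in\cS^{\op}} \Gr_{G,X^I}.
\]

By \cite[Thm.\ 3.1.3]{Zhu}, the presheaf $\Gr_{G,X^I}$ is an increasing union of closed subschemes $Y_{I,n}$, each projective over $X^I$. Its \emph{reduction} is the sub-presheaf
\[
\Gr_{G,X^I}^{\red} := \bigcup_n Y_{I,n}^{\red}.
\]
This is independent of the choice of the $Y_{I,n}$, and the maps $\Delta_\phi$ preserve reductions. The reduction can be strictly smaller than $\Gr_{G,X^I}$, as happens for $G=\gm$.

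\subsection{The main result} \label{intro2}

The difference disappears in the colimit:

\begin{thm} \label{thm-main}
For $k$, $X$ and $G$ as above, the following hold.
\begin{enumerate}[label=(\roman*)]
\item The inclusions $\Gr^{\red}_{G,X^I}\subset\Gr_{G,X^I}$ induce an isomorphism
\[
\colim_{I\in\cS^{\op}}\Gr_{G,X^I}^{\red}\xrightarrow{\ \sim\ }\Gr_{G,\Ran(X)}.
\]
\item Every point $\Spec R\to\Gr_{G,\Ran(X)}$, for any $k$-algebra $R$, factors through a reduced quasi-projective $k$-scheme.
\end{enumerate}
\end{thm}

When $\operatorname{char}(k)=0$ and $G$ is split, this is the main theorem of Tao \cite[Thm.\ 1.2.1]{T}. His proof, the only previous one we know, starts from the reducedness of $\Gr_{G,X^I}$ for semisimple $G$. It handles tori by fusing tangent vectors and exponentiating, passes from fibers to families using ind-flatness and a uniform Artin--Rees theorem over an uncountable field, and reaches reductive groups through an isogeny.

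None of these steps is needed here. Apart from textbook algebra, we use three facts: the ind-projectivity recalled in~\ref{intro1}, the big cell of $G$, and Beauville--Laszlo gluing. The characteristic plays no role. In particular, the theorem holds for $\mathrm{PGL}_2$ in characteristic $2$, a semisimple group whose affine Grassmannian is not reduced \cite{PR}.

The argument can already be seen on a single tangent vector.

\begin{ex*}
Take $G=\gm$, and consider the loop $(t+\epsilon)/t$ over $k[\epsilon]/(\epsilon^2)$ at the origin of $\mathbb{A}^1$. The product of its numerator and denominator divides a power of $t$:
\[
(t+\epsilon)\cdot t\cdot(t-\epsilon)=t\cdot t\cdot t.
\]
Make the factors on both sides generic. That is, let $B$ be generated by $c_1,c_2,c_3,b_1,b_2,b_3$ subject to
\[
(t+c_1)(t+c_2)(t+c_3)=(t-b_1)(t-b_2)(t-b_3).
\]
The ring $B$ is finite free and generically \'etale over $k[c_1,c_2,c_3]$, hence reduced. The function $(t+c_1)/(t+c_2)$ is invertible away from the three marked points $b_1,b_2,b_3$. Setting $c=(\epsilon,0,-\epsilon)$ and $b=(0,0,0)$ recovers the given loop, with the origin marked three times.
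\end{ex*}

\subsection{Outline of the proof} \label{intro3}

We show that any point of $\Gr_{G,X^I}$ enters the reduction once each of its marked points is repeated often enough. The two remaining sections divide the work as follows.
\begin{enumerate}[label=\arabic*.] \setcounter{enumi}{1}
\item Over an Artinian local ring $A$, a loop in $G$ lands in an open subset isomorphic to $\gm^d$, so it is a tuple of units of $A\ls$. Weierstrass preparation turns these units into polynomials, which we lift to a reduced ring as in the example (Proposition~\ref{lift-loop}).
\item Gluing converts the lifted loops into points of the Grassmannian, which settles the Artinian case. The general case follows because a finitely generated algebra embeds in a finite product of Artinian local rings.
\end{enumerate}

\subsection{Acknowledgments}

The statement, and the idea of absorbing nilpotents by letting a repeated marked point split apart, are due to Tao. The ring $k[x,y]/(x^2-y^2)$, which he uses in \cite[Lem.\ 5.1.3]{T} to lift one tangent vector, expresses the identity $(t-x)(t+x)=(t-y)(t+y)$. It is the prototype for Lemma~\ref{lift-poly}. The injectivity argument in~\ref{final} is a direct form of his amalgamation argument \cite[Sect.\ 2.2]{T}.

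Testing on Artinian local rings and then moving a loop into the big cell is an established method for the one-point Grassmannian. We take it from Haines--Louren\c{c}o--Richarz \cite[Sect.\ 8]{HLR} and Ding \cite[Sect.\ 2]{D}. The universal ring over which a monic polynomial splits is classical \cite[Ch.\ IV, \S6]{B}. What we add is the use of this ring to lift a whole loop, together with its marked points, in one step. No result of \cite{T}, \cite{HLR} or \cite{D} is used in the proof.

\section{Lifting loops to reduced rings} \label{sec-lift}

Throughout this section, $K$ is an algebraically closed field containing $k$, and $A$ is a finite-dimensional local $K$-algebra. A \emph{complete $K$-algebra} means a complete Noetherian local $K$-algebra with residue field $K$; for instance, $A$ is one. Maps between such rings are $K$-algebra maps.

\subsection{Distinguished polynomials}

A polynomial in $A[t]$ is \emph{distinguished} if it is monic and its other coefficients lie in the maximal ideal $\mm_A$. The constant $1$ is allowed.

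\begin{lem} \label{weier}
Let $p\in A[t]$ be distinguished of positive degree.
\begin{enumerate}[label=(\roman*)]
\item We have $A\ps[1/p]=A\ls$, and this ring is local.
\item Every unit of $A\ls$ has the form $vf/f'$, with $v\in A\ps^\times$ and $f,f'$ distinguished.
\item If $f$ is distinguished, then for all large $N$ we have $p^N=hf$ with $h$ distinguished.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The polynomial $p$ differs from a positive power of $t$ by a nilpotent, so inverting $p$ is the same as inverting $t$. The surjection from $A\ls$ to the field $K\ls$ has nilpotent kernel, so $A\ls$ is local.

(ii) Given a unit $u$, choose $f'=t^m$ with $f'u\in A\ps$. This power series is nonzero modulo $\mm_A$. The Weierstrass preparation theorem \cite[Ch.\ IV, \S9]{L} says that any such series is a unit of $A\ps$ times a distinguished polynomial.

(iii) In $A[t]/(f)$, the element $t$ is nilpotent, and hence so is $p$. Thus $p^N=hf$ for all large $N$. The cofactor $h$ is monic and reduces to a power of $t$ modulo $\mm_A$.
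\end{proof}

\subsection{Lifting two factorizations at once}

The next lemma is the source of all our reduced rings. Its index $z$ will eventually run over finitely many points of the curve. On a first reading, one may take $Z$ to have one element.

\begin{lem} \label{lift-poly}
Let $Z$ be a finite set, and let $J_z$ and $L_z$ be pairwise disjoint finite sets indexed by $z\in Z$. Suppose that we have identities
\[
\prod_{j\in J_z}(t-a_j)=\prod_{\ell\in L_z}f_\ell \qquad (z\in Z)
\]
in $A[t]$, with $a_j\in\mm_A$ and $f_\ell$ distinguished. Then there exist a reduced complete $K$-algebra $B$, a surjection $B\to A$, lifts $b_j\in\mm_B$ of the $a_j$, and lifts $F_\ell\in B[t]$ of the $f_\ell$, such that
\begin{equation} \label{eq-split}
\prod_{j\in J_z}(t-b_j)=\prod_{\ell\in L_z}F_\ell \qquad (z\in Z).
\end{equation}
\end{lem}

\begin{proof}
Let $\Lambda$ be a power series ring over $K$ with one variable for each non-leading coefficient of each $f_\ell$, and one further variable for each element of a basis of $\mm_A$. Sending each variable to the corresponding element of $\mm_A$ defines a surjection $\Lambda\to A$. Let $F_\ell\in\Lambda[t]$ be the monic lift of $f_\ell$ whose non-leading coefficients are the corresponding variables, and put $P_z=\prod_{\ell\in L_z}F_\ell$.

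The discriminant of $P_z$ is a polynomial in the variables. It is nonzero, because the $F_\ell$ can be specialized to monic polynomials over $K$ whose roots are all distinct. So $P_z$ has distinct roots in an algebraic closure $\Omega$ of the fraction field of $\Lambda$.

Define $B$ by adjoining to $\Lambda$ elements $b_j$, subject to the relations obtained by comparing coefficients in~\eqref{eq-split}. By hypothesis, $b_j\mapsto a_j$ extends $\Lambda\to A$ to a surjection $B\to A$.

The ring $B$ can be built in stages: adjoin a root $b_j$ of $P_z$, divide $P_z$ by $t-b_j$, and repeat with the quotient, doing this for each $z$ in turn. Each stage adjoins a root of a monic polynomial, so $B$ is finite free over $\Lambda$. After tensoring with $\Omega$, each stage adjoins a root of a polynomial with distinct roots, so $B\otimes_\Lambda\Omega$ is a product of copies of $\Omega$. By freeness, $B$ embeds in this product. Hence $B$ is reduced.

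Finally, $P_z$ is a power of $t$ modulo $\mm_\Lambda$, so every $b_j$ is nilpotent in $B/\mm_\Lambda B$. Since $B$ is finite over $\Lambda$, it follows that $B$ is a complete $K$-algebra and that $b_j\in\mm_B$.
\end{proof}

\subsection{Lifting loops} \label{charts}

The group $G_K$ is split. Its big cell $U^-\times T\times U^+$ is an open subscheme, where $T$ is a split torus and $U^\pm$ are isomorphic to affine spaces \cite[Part II, Ch.\ 1]{J}. So $G_K$ has an open subscheme isomorphic to $\gm^d$, with $d=\dim G$. The translates of this subscheme by $G(K)$ contain every closed point. Therefore \emph{$G_K$ is covered by open subschemes isomorphic to $\gm^d$}.

\begin{prop} \label{lift-loop}
Let $I=\bigsqcup_{z\in Z}I_z$ be a finite set partitioned into nonempty parts. Let $a_i\in\mm_A$ for $i\in I$, and let $g_z\in G(A\ls)$ for $z\in Z$. For every sufficiently large $N$, there exist
\begin{itemize}
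\item a reduced complete $K$-algebra $B$ with a surjection $B\to A$,
\item lifts $b_{i,1},\ldots,b_{i,N}\in\mm_B$ of each $a_i$, and
\item lifts $\tilde g_z\in G(B\ps[1/P_z])$ of the $g_z$, where $P_z=\prod_{i\in I_z}\prod_{\nu=1}^N(t-b_{i,\nu})$.
\end{itemize}
\end{prop}

The last item makes sense because $P_z$ maps to a unit of $A\ls$, by Lemma~\ref{weier}(i).

\begin{proof}
Since $A\ls$ is local, each $g_z$ factors through an open subscheme of $G_K$ isomorphic to $\gm^d$. It is thus given by units $u_{z,1},\ldots,u_{z,d}$ of $A\ls$, and it suffices to lift these to units of $B\ps[1/P_z]$.

Write $u_{z,\ell}=v_{z,\ell}f_{z,\ell}/f'_{z,\ell}$ as in Lemma~\ref{weier}(ii). By Lemma~\ref{weier}(iii), for every large $N$ there are distinguished polynomials $h_z$ with
\[
\prod_{i\in I_z}(t-a_i)^N=h_z\prod_{\ell=1}^d f_{z,\ell}\,f'_{z,\ell}\qquad(z\in Z).
\]
Lemma~\ref{lift-poly} lifts these identities, factor by factor, to identities
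\[
P_z=\prod_{i\in I_z}\prod_{\nu=1}^N(t-b_{i,\nu})=H_z\prod_{\ell=1}^d F_{z,\ell}\,F'_{z,\ell}\qquad(z\in Z)
\]
over a reduced complete $K$-algebra $B$ surjecting onto $A$. The polynomials $F_{z,\ell}$ and $F'_{z,\ell}$ divide $P_z$, so they are units of $B\ps[1/P_z]$. Choose any lift $V_{z,\ell}\in B\ps$ of $v_{z,\ell}$. Its constant term is not in $\mm_B$, so it is a unit too. Then $V_{z,\ell}F_{z,\ell}/F'_{z,\ell}$ is the required lift of $u_{z,\ell}$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}} \label{sec-proof}

It remains to translate Proposition~\ref{lift-loop} into a statement about torsors and to remove the Artinian hypothesis. Write $[N]=\{1,\ldots,N\}$, and let
\[
\Delta_N:\Gr_{G,X^I}\to\Gr_{G,X^{I\times[N]}}
\]
be the map attached to the projection $I\times[N]\to I$. It repeats each marked point $N$ times.

\subsection{Gluing in coordinates} \label{glue}

Let $B$ be a $k$-algebra and let $y\in X^J(B)$. The sum of the graphs of the $y_j$ is a divisor $D\subset X_B$, finite over $B$. Let $\Oh_y=\varprojlim_n\Gamma(nD,\mathcal{O})$, and let $\Oh^\circ_y$ be the coordinate ring of the complement of $D$ in $\Spec\Oh_y$.

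Beauville--Laszlo gluing, in the form \cite[Prop.\ 3.1.9]{Zhu}, identifies $G(\Oh^\circ_y)$ with the set of isomorphism classes of points $(y,\cE,\beta)\in\Gr_{G,X^J}(B)$ equipped with a trivialization of $\cE$ over $\Oh_y$. The loop is the transition function between this trivialization and $\beta$. Denote by $[y,g]\in\Gr_{G,X^J}(B)$ the point given by a loop $g$. This construction commutes with change of $B$. Repeating marked points changes neither $\Oh_y$ nor $\Oh_y^\circ$, and it does not change the glued pair $(\cE,\beta)$.

Now let $K\supset k$ be algebraically closed, and let $B$ be a complete $K$-algebra. At each $z\in X(K)$, choose a uniformizer of $X_K$ and call it $t$. The completed local ring of $X_B$ at $z$ is then $B\ps$. The points of $X(B)$ reducing to $z$ correspond bijectively to elements $b\in\mm_B$, their \emph{coordinates}, and the graph of such a point is cut out by $t-b$.

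Let $Z\subset X(K)$ be the set of reductions of the $y_j$, let $b_j$ be the coordinate of $y_j$, and let $P_z=\prod(t-b_j)$, the product being over those $j$ for which $y_j$ reduces to $z$. The ring $\Gamma(nD,\mathcal{O})$ is finite over $B$, so it is the product of its completed local rings, namely $\prod_{z\in Z} B\ps/(P_z^n)$. As $B\ps$ is $P_z$-adically complete, we obtain
\begin{equation} \label{eq-rings}
\Oh_y=\prod_{z\in Z}B\ps,\qquad \Oh^\circ_y=\prod_{z\in Z}B\ps[1/P_z].
\end{equation}
These identifications are compatible with maps of complete $K$-algebras.

\subsection{The Artinian case}

\begin{lem} \label{artin}
Let $A$ be a finite-dimensional local algebra over an algebraically closed field $K\supset k$, and let $\xi\in\Gr_{G,X^I}(A)$. For every sufficiently large $N$, the point $\Delta_N\xi$ lifts to $\Gr_{G,X^{I\times[N]}}(B)$ for some reduced $K$-algebra $B$ mapping to $A$.
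\end{lem}

\begin{proof}
Write $\xi=(x,\cE,\beta)$. Partition $I=\bigsqcup_{z\in Z}I_z$ according to the reduction $z\in X(K)$ of $x_i$, and let $a_i\in\mm_A$ be the coordinate of $x_i$. By~\eqref{eq-rings} and Lemma~\ref{weier}(i), we have $\Oh_x=\prod_z A\ps$ and $\Oh^\circ_x=\prod_z A\ls$.

The ring $A\ps$ is complete local with algebraically closed residue field, and $\cE$ is smooth over $X_A$. So $\cE$ has a section over $\Oh_x$ by Hensel's lemma. Hence $\xi=[x,(g_z)]$ for some loops $g_z\in G(A\ls)$.

For large $N$, take $B$, $b_{i,\nu}$ and $\tilde g_z$ from Proposition~\ref{lift-loop}. For $i\in I_z$, let $y_{i,\nu}\in X(B)$ be the point reducing to $z$ with coordinate $b_{i,\nu}$. Its image in $X(A)$ is $x_i$. By~\eqref{eq-rings}, the tuple $(\tilde g_z)$ is an element of $G(\Oh^\circ_y)$, and $[y,(\tilde g_z)]$ is a lift of $\Delta_N\xi$.
\end{proof}

\subsection{The general case}

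\begin{lem} \label{embed}
Every finitely generated $k$-algebra $R$ embeds in a finite product $A_1\times\cdots\times A_r$, where each $A_s$ is a finite-dimensional local algebra over an algebraically closed field $K_s\supset k$.
\end{lem}

\begin{proof}
A primary decomposition of the zero ideal reduces us to the case where every zero-divisor in $R$ is nilpotent. By Noether normalization, $R$ is finite over a polynomial subalgebra $C$. Nonzero elements of $C$ are not nilpotent, so $R$ is torsion-free over $C$. Therefore $R$ embeds in $R\otimes_CK$, where $K$ is an algebraic closure of the fraction field of $C$. This finite-dimensional $K$-algebra is a finite product of local ones.
\end{proof}

\begin{prop} \label{repeat}
Let $R$ be any $k$-algebra, and let $\xi\in\Gr_{G,X^I}(R)$. For every sufficiently large $N$, the point $\Delta_N\xi$ lies in $\Gr^{\red}_{G,X^{I\times[N]}}(R)$.
\end{prop}

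\begin{proof}
The point $\xi$ lies in some $Y_{I,n}$, which is of finite type over $k$. So $\xi$ is defined over a finitely generated subalgebra, and we may assume that $R$ is finitely generated. Choose $R\hookrightarrow A_1\times\cdots\times A_r$ as in Lemma~\ref{embed}.

Take $N$ large enough for Lemma~\ref{artin} to apply to the image of $\xi$ over every $A_s$, and put $J=I\times[N]$. For each $s$, the image of $\Delta_N\xi$ over $A_s$ then lifts to a point $\eta_s\in\Gr_{G,X^J}(B_s)$ with $B_s$ reduced. Choose $m$ so that $Y=Y_{J,m}$ contains $\Delta_N\xi$ and all the $\eta_s$.

Let $\mathfrak{a}\subset R$ be the ideal of the preimage of $Y^{\red}$ under $\Delta_N\xi:\Spec R\to Y$. Each $\eta_s$ factors through $Y^{\red}$, because $B_s$ is reduced. Hence so does each composite $\Spec A_s\to\Spec R\to Y$. Thus $\mathfrak{a}$ maps to zero in every $A_s$, which forces $\mathfrak{a}=0$.
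\end{proof}

\subsubsection{Proof of Theorem~\ref{thm-main}} \label{final}

Fix a $k$-algebra $R$. The points $\xi$ and $\Delta_N\xi$ have the same class in $\Gr_{G,\Ran(X)}(R)$. So Proposition~\ref{repeat} shows that every class is represented by an $R$-point of some $Y_{J,m}^{\red}$, and the map in (i) is surjective. The scheme $Y_{J,m}^{\red}$ is reduced and projective over $X^J$, hence quasi-projective over $k$. This proves (ii).

For injectivity, suppose that $(x,\cE,\beta)\in\Gr^{\red}_{G,X^I}(R)$ and $(x',\cE',\beta')\in\Gr^{\red}_{G,X^{I'}}(R)$ have the same class in $\Gr_{G,\Ran(X)}(R)$. The maps $\Delta_\phi$ change neither the subset of $X(R)$ formed by the marked points nor the isomorphism class of the pair $(\cE,\beta)$. So these data agree for our two points. It follows that
\[
J=\{(i,i')\in I\times I' : x_i=x'_{i'}\}
\]
surjects onto both $I$ and $I'$, and that the two points have the same image in $\Gr_{G,X^J}(R)$. This common image lies in the subset $\Gr^{\red}_{G,X^J}(R)$. Hence the two points already agree in the colimit of the reductions, which completes the proof of (i). \hfill $\square$

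\end{document}
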